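# Codimension-two boundary layers for the large-exponent Neumann problem in arbitrary domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang constructed solutions of $-\Delta u+u=u^p$ with Neumann condition that concentrate, as $p\to\infty$, along $(N-2)$-dimensional orbits in rotationally symmetric domains of $\mathbb R^N$. We remove the symmetry for boundary layers. In every smooth bounded domain, and in every dimension $N\ge3$, each nondegenerate two-sided minimal hypersurface of the boundary is a concentration set. This holds for all large $p$ outside a set of exponentially small measure.

## 1. Introduction

Let $M$ be the closure of a smooth bounded domain in $\mathbb R^N$, $N\ge3$. More generally, $(M,g_\circ)$ may be any compact connected $N$-dimensional Riemannian manifold with smooth boundary. We study
$$-\Delta u+u=u^p,\quad u>0\ \text{ in }M,\qquad \partial_\nu u=0\ \text{ on }\partial M.\tag{1}$$
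A closed two-sided minimal hypersurface $\Gamma$ of $\partial M$, with unit normal $\mathbf n$, is *nondegenerate* if its Jacobi operator
$$J=-\Delta_\Gamma-|II|^2-\mathrm{Ric}_{\partial M}(\mathbf n,\mathbf n)$$
has trivial kernel.

**Previous results.** Ni [8] conjectured that problems of this type have solutions concentrating on sets of every dimension $k$.

- In general domains, Malchiodi–Montenegro [5] and Mahmoudi–Malchiodi [4] treated small diffusion, with a fixed exponent that is subcritical in dimension $N-k$.
- Del Pino–Mahmoudi–Musso [2] treated the critical exponent $\frac{N-k+2}{N-k-2}$, for $N-k\ge7$ and under a curvature condition. Deng–Mahmoudi–Musso [3] treated nearby exponents with fixed diffusion, as did Manna–Pistoia [6] in symmetric domains.
- For $k=N-2$ the critical regime is $p\to\infty$. Musso–Wei [7] treated $N=2$. For $N\ge3$, Zhang [10] obtained boundary layers, interior layers and clusters in domains invariant under $O(k_1+1)\times O(k_2+1)$ with $k_1+k_2=N-2$. In such domains (1) reduces to a planar equation. The analogous result of Agudelo–Pistoia [1] for the exponential nonlinearity also requires rotational symmetry.

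I know of no earlier result on codimension-two concentration for (1), with $N\ge3$ and $p\to\infty$, without symmetry.

**Theorem.** *Let $\Gamma$ be a closed embedded two-sided nondegenerate minimal hypersurface of $\partial M$, with any number of components. For every $\Lambda>0$ there are $p_*$ and a measurable set $\mathcal B\subset[p_*,\infty)$, with*
$$|\mathcal B\cap[t,\infty)|\le e^{-\Lambda t}\qquad(t\ge p_*),$$
*such that (1) has a solution $u_p$ for every $p\in[p_*,\infty)\setminus\mathcal B$. As $p\to\infty$:*

1. *$p\,u_p^{p+1}\rightharpoonup4\pi e\,\mathcal H^{N-2}|_\Gamma$ as measures, and $\max u_p\to\sqrt e$.*
2. *$p\,u_p\to4\pi\sqrt e\int_\Gamma G(\cdot,y)\,dy$ locally uniformly in $M\setminus\Gamma$, where $G$ is the Neumann Green function of $-\Delta+1$.*
3. *There are hypersurfaces $\Gamma_p\subset\partial M$, at $C^2$-distance $O(1/p)$ from $\Gamma$, such that uniformly in $M$*
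$$u_p=\frac{c_p}{p}\Big[-2\log\big(e^{-p/2}+\operatorname{dist}(\cdot,\Gamma_p)^2\big)+O(1)\Big],\qquad c_p=\Big(\frac{e^{p/2}}{p}\Big)^{\frac1{p-1}}.$$

*If a group of isometries preserving $\Gamma$ and $\mathbf n$ acts transitively on each component of $\Gamma$, one can take $\mathcal B=\emptyset$.*

This extends the boundary-layer part of [10, Theorem 1.2] from rotational domains to all domains, with no curvature condition and no restriction on the dimension. Nondegeneracy replaces the strict-extremum hypothesis of [10]. Interior layers and clusters are not treated here.

For $N=3$, $\Gamma$ can be any finite disjoint union of nondegenerate simple closed geodesics on the boundary of the domain. For an example in any dimension, take the section $\{x_N=0\}$ of the ellipsoid $\sum x_i^2/a_i^2=1$. It is totally geodesic, and $J=-\Delta_\Gamma-a_N^{-2}\omega$ with $\omega>0$ independent of $a_N$. So the theorem applies for all but countably many $a_N$. The domains in [10] are never convex.

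**Method.** The layer has width $e^{-p/4}$, but formal expansions locate it only up to powers of $1/p$. Moreover, without symmetry the linearized operator has resonances.

We take a diffeomorphism as one of the unknowns, a device used for the Allen–Cahn equation by Pacard [9], and we modify the equation at high tangential frequencies. The modified problem is solvable with losses polynomial in $p$. Tangential regularity then shows that the modification is smaller than any prescribed power of the width. Finally we avoid the resonances by differentiating eigenvalues, following the idea of [4, 5].

**Conventions.** Three large integers are fixed in the order $K$, $s$, $n$, and then $p$ is taken large. Constants $C,c>0$ do not depend on $p$. Exponents written $C_s$ depend only on $s$ and $N$, not on $n$. The functions built in Sections 2 and 3 have any prescribed finite smoothness once $p$ is large.

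## 2. The planar profile

Put
$$\delta=e^{-p/4},\qquad f(t)=\delta^{-2}(t_+/p)^p,\qquad F(t)=\int_0^tf.$$
If $V\not\equiv0$ solves
$$-\Delta V+V=f(V),\qquad\partial_\nu V=0,\tag{2}$$
then $V>0$ by the maximum principle, and $u=c_pV/p$ solves (1).

Let $U_p$ be the radial solution of $-\Delta U=(1+U/p)_+^p$ in $\mathbb R^2$ with $U(0)=0$, and let $W_p=(1+U_p/p)_+^{p-1}$. Their limits are $U_\infty=-2\log(1+|z|^2/8)$ and $W_\infty=e^{U_\infty}$.

For $\tau$ in a bounded set, put
$$\varepsilon=\delta e^\tau,\qquad w_\tau(x)=e^{-2\tau/(p-1)}\big(p+U_p(x/\varepsilon)\big).$$
Then $-\Delta w_\tau=f(w_\tau)$ and $f'(w_\tau)=\varepsilon^{-2}W_p(x/\varepsilon)$. We write
$$r=|x|,\qquad D=x\cdot\nabla,\qquad\sigma=\frac1p+\frac\delta{\delta+r},\qquad\Omega=\frac\delta{(\delta+r)^3}.$$

**Lemma 1.** *Fix $i\in\{0,1\}$, $j\ge0$ and $l\ge1$. For $r\le1$:*

(a) *$w_\tau=-2\log(\delta^2+r^2)+O(1)$, $\ |\nabla^lw_\tau|\le C(\delta+r)^{-l}$ and $|Dw_\tau+4|\le C\sigma$.*

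(b) *If $i+j\ge1$, then $\omega=\partial_p^i\partial_\tau^j(w_\tau-4\tau)$ satisfies*
$$|\omega|\le C\big(\sigma+p^{-1}|\log(\delta+r)|\big),\qquad|\nabla^l\omega|\le C\sigma(\delta+r)^{-l}.$$

(c) *If $t\le w_\tau(x)+O(1)$, then $|\partial_p^iF^{(j)}(t)|\le C\Omega(x)$.*

*Moreover, $W_p+p^2|\partial_pW_p|\le C(1+|z|)^{-3}$ on $\mathbb R^2$.*

*Proof.* Let $\eta=1/p$ and $\mathsf n(U,\eta)=(1+\eta U)_+^{1/\eta}$. Since $|t-(1+t)\log(1+t)|\le t^2$ on $(-1,0]$, we have $|\partial_\eta^i\partial_U^j\mathsf n|\le Ce^{0.9U}$ for $U\le0$.

The function $-DU_p$ is nondecreasing. It converges locally to $-DU_\infty$, which tends to $4$ at infinity. Hence $U_p\le C-3.9\log(1+|z|)$, and the derivatives of $\mathsf n$ at $U_p$ are $O((1+|z|)^{-7/2})$.

The derivative $\dot U=\partial_\eta U_p$ satisfies
$$\dot U(t)=-\int_0^tt'\log(t/t')\,(\mathsf n_U\dot U+\mathsf n_\eta)\,dt'.$$
Gronwall's inequality gives $|\dot U|\le C\log(2+t)$ and $|D\dot U|\le C$. This proves the bound on $W_p$. Integration in $\eta$ gives
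$$|U_p-U_\infty|\le Cp^{-1}\log(2+|z|),\qquad |DU_p-DU_\infty|\le C/p.$$

Now differentiate $D^2U_p=-|z|^2\mathsf n$ for $|z|\ge1$, and use elliptic regularity for $|z|\le1$. This gives
$$|\nabla^lDU_p|\le C(1+|z|)^{-l-1},\qquad|\nabla^l\partial_pU_p|\le Cp^{-2}(1+|z|)^{-l}.$$
Part (a) follows. So does (b), by the identities
$$\partial_\tau w_\tau=-Dw_\tau-\tfrac2{p-1}w_\tau,$$
$$\partial_pw_\tau=e^{-\frac{2\tau}{p-1}}\big[\tfrac14(4+DU_p)+\partial_pU_p\big](x/\varepsilon)+\tfrac{2\tau}{(p-1)^2}w_\tau.$$
For (c), use $t_+/p\le\exp\big((U_p(x/\varepsilon)+C)/p\big)$ in the elementary bound
$$|\partial_p^iF^{(j)}(t)|\le C\delta^{-2}\big[(t_+/p)^{p-j}+(t_+/p)^{p+2}\big].\tag{3}$$
∎

On a fixed half-disc, Trudinger's inequality gives $\|\psi\|_{L^q}\le C\sqrt q\,\|\psi\|_{H^1}$ for $q\ge2$. Take $q=p$ and note that $\delta^{-1/p}$ is constant. Hölder's inequality then gives, for $t\ge0$,
$$\int(t+r^{1/2})\,\Omega\,|\psi_1\cdots\psi_j|\,dx\le C(t+\delta^{1/2})\,p^{j/2}\prod_i\|\psi_i\|_{H^1}.\tag{4}$$

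Let $Z_p>0$ be the radial ground state, so that $(-\Delta-W_p)Z_p=-\lambda Z_p$, normalized by $\int_{\mathbb R^2_+}Z_p^2=1$. Here $\mathbb R^2_+=\{x_2\ge0\}$. By standard perturbation theory, $\lambda=\lambda_p\to\lambda_\infty\in(0,1)$ and $Z_p\to Z_\infty$. The functions $Z_p$, $\partial_pZ_p$ and their derivatives decay exponentially, uniformly in $p$. Differentiating the eigenvalue $-t^2\lambda$ of $-\Delta-t^2W_p(t\,\cdot)$ at $t=1$ gives
$$\int_{\mathbb R^2_+}(2W_p+DW_p)Z_p^2=2\lambda.\tag{5}$$

From now on $p\in[p_0,p_0+1]$, where $p_0$ is a large integer, and $\delta_0=e^{-p_0/4}$. Fix a small $R<1/4$ and a radial cutoff $0\le\chi\le1$, equal to $1$ on $\{r\le R\}$ and supported in $\{r<2R\}$. Fix a nonzero $\zeta_0\ge0$ in $C_c^\infty(1,2)$. Define
$$Z=\chi Z_p(x/\varepsilon),\qquad P\psi=\frac{\int Z\psi\,dx}{\int Z^2dx},\qquad\zeta=\delta_0^{-3}x_1\zeta_0(r/\delta_0),\qquad\ell\psi=\int\zeta\psi\,dx,$$
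with integrals over $\mathbb R^2_+$. Errors caused by the cutoff in $Z$ are smaller than every power of $\delta$. Finally, let $\varpi=1$ for $r\ge\sqrt\delta$ and $\varpi=1/p$ for $r<\sqrt\delta$.

**Lemma 2.** *Let $Q(\psi)=\int_{\mathbb R^2_+}|\nabla\psi|^2-f'(w_\tau)\psi^2$. If $\psi\in H^1(\mathbb R^2_+)$ is supported in $\{r\le R\}$ and $\ell\psi=0$, then*
$$Q(\psi)+2(P\psi)^2\ge c\int\varpi|\nabla\psi|^2.$$

*Proof.* The radial part of $\psi$ and the part with zero angular mean can be treated separately.

*Zero angular mean.* Here $\int\psi^2/r^2\le\int|\nabla\psi|^2$. Since $\sup|z|^2|W_p-W_\infty|\to0$, we may replace $W_p$ by $W_\infty$. Stereographic projection turns $Q$ into $\int_{S^2_+}|\nabla\psi|^2-2\psi^2$.

In this class the Neumann eigenvalue $2$ is simple, with eigenfunction $\psi_1=(\partial_1U_\infty)(x/\varepsilon)$, and all other eigenvalues are at least $6$. So $Q$ controls the squared distance to $\mathbb R\psi_1$ in the Dirichlet norm. The functional $\ell$ is uniformly bounded in that norm, and $|\ell\psi_1|\ge c$. Hence $Q(\psi)\ge c\int|\nabla\psi|^2$.

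*Radial part.* We may assume $\psi$ is smooth. The function $\psi_0=\partial_\tau w_\tau$ solves $-\Delta\psi_0=f'(w_\tau)\psi_0$. It has positive radial derivative for $r>0$, and
$$\psi_0(\varepsilon z)\to2\,\frac{|z|^2-8}{|z|^2+8}.$$
So it has a single zero $r_*\sim\sqrt8\,\varepsilon$, and $c\le\psi_0\le C$ on $[2r_*,1]$.

Put $\hat Z=Z_p(x/\varepsilon)$, $a=\varepsilon^{-2}\int\hat Z\psi$ and $\Sigma=Q(\psi)+2a^2$. Since $|a|\le|P\psi|$, it suffices to bound $\Sigma$ from below. Choose $t$ so that $\psi-t\hat Z$ vanishes at $r_*$, and write $\psi-t\hat Z=\psi_0\eta$. Then
$$\Sigma=\int\psi_0^2|\nabla\eta|^2+\lambda(t-a)^2+(2-\lambda)a^2.$$
Thus $a^2+t^2\le C\Sigma$. Integrating inward from $r=1$ gives
$$\eta^2+\psi^2\le Cp\Sigma\quad\text{on }[2r_*,1].$$
On $[\sqrt\delta,1]$ we have $|\nabla\psi_0|\le C/(pr)$ by Lemma 1(b). Therefore $\int_{r\ge\sqrt\delta}|\nabla\psi|^2\le C\Sigma$.

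It remains to prove $\int|\nabla\psi|^2\le Cp\Sigma$. If this fails, there is a sequence with $\int|\nabla\psi|^2=1$ and $p\Sigma\to0$. The functions $\psi(\varepsilon z)$ tend to zero uniformly on $|z|\ge6$. A subsequence converges weakly in $H^1_{\rm loc}$ to a compactly supported $\psi_\infty$ with
$$\int W_\infty\psi_\infty^2=1,\qquad\int Z_\infty\psi_\infty=0,\qquad\int|\nabla\psi_\infty|^2\le1.$$
The limit of the forms $\Sigma$ is nonnegative on compactly supported radial functions, and so it vanishes at $\psi_\infty$. Hence $\Delta\psi_\infty+W_\infty\psi_\infty=0$. ODE uniqueness gives $\psi_\infty=0$, a contradiction. ∎

## 3. An approximation to any polynomial order

### Coordinates

Near $\Gamma$ use coordinates $(y,x)\in\Gamma\times\mathbb R^2_+$ with $r<4R$. Here $(y,x_1)$ are Fermi coordinates of $\Gamma$ in $\partial M$, and $x_2$ is the distance to $\partial M$. Let $T=\{r<3R\}$. A subscript $x$, as in $H^1_x$, denotes a space on the half-disc $\{r<3R\}$.

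For small $h$, the normal graph of $h$ over $\Gamma$ has its own coordinates of this kind. Identify the two systems, and extend by a cutoff to a diffeomorphism $\Psi_h$ of $M$ with $\Psi_0=\mathrm{id}$. Put $g=\Psi_h^*g_\circ$. This metric depends smoothly on $h$, with a finite loss of derivatives, and $(y,x)$ are Fermi coordinates of $\Gamma$ for $g$.

Let $dy$ be the volume element induced by $g$ on $\Gamma$. Write
$$dv_g=\rho\,dx\,dy,\qquad A=\rho g^{-1},\qquad\kappa=\chi\rho.$$
Then $\rho(y,0)=1$. On $\{x_2=0\}$, the $xx$ block of $A$ is $\rho\,\mathrm{Id}$ and the $xy$ block vanishes. Put
$$\mathsf H=-\partial_1\rho(y,0),\qquad\mathsf q=\partial_1^2\rho(y,0).$$
By the variation formulas for area, $\mathsf H=\mathsf H(h)$ vanishes at $h=0$ and has derivative $-J$ there. Also $J=-\Delta_\Gamma+\mathsf q$ at $h=0$.

Fix finitely many vector fields spanning $T\Gamma$. Multiply them by a radial cutoff that equals $1$ on $T$ and is supported in $\{r<4R\}$. The resulting fields $Y$ preserve the Neumann condition.

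### The energy in moving coordinates

Let $\phi_t$ be the flow of $X=\chi\partial_1$. For a function $b$ on $\Gamma$, put $\Phi_b(y,x)=(y,\phi_{b(y)}(x))$. Note that $\Phi_{b+\beta}=\Phi_\beta\circ\Phi_b$. Define
$$E(v)=\int_M\Big(\tfrac12|\nabla v|_g^2+\tfrac12v^2-\chi F(v)\Big)dv_g,\qquad\mathcal E(b,v)=E(v\circ\Phi_b).$$
Changing variables in $x$ for each $y$ gives
$$\mathcal E(b,v)=\int_T\Big(\tfrac12A_b[\nabla v+Xv\,\nabla b]^2+\tfrac12\rho_bv^2-\kappa_bF(v)\Big)dx\,dy+\tfrac12\int_{M\setminus T}(|\nabla v|^2+v^2)\,dv_g.\tag{6}$$
Here $A_t,\rho_t,\kappa_t$ are the push-forwards of the densities $A,\rho,\kappa$ by $\phi_t$, and they are evaluated at $t=b(y)$. Near $x=0$ we have $A_t(y,x)=A(y,x-te_1)$, and likewise for $\rho_t$ and $\kappa_t$. Primes on $A,\rho,\kappa$ denote $t$-derivatives at $t=0$. In particular $\kappa'=\mathsf H+O(r)$.

For a function $V$, a function $\beta(y)$ and a covector $S=(S_x,S_y)$, the structure of $A$ gives
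$$\begin{aligned}A[\nabla V,\nabla\beta]&=\Theta\cdot\nabla\beta,\\ A'[\nabla V,S]&=\mathsf H\,\nabla_xV\cdot S_x+\Theta'\cdot S,\\ A''[\nabla V,S]&=\mathsf q\,\nabla_xV\cdot S_x+\Theta''\cdot S.\end{aligned}\tag{7}$$
The components of $\Theta,\Theta',\Theta''$ are linear combinations of $\nabla_yV$ and $x_i\partial_{x_j}V$ with smooth coefficients.

### The approximate solution

Given $h$ and a function $\tau(y)$, let $V$ be the Neumann solution of
$$(-\Delta_g+1)V=\chi f(w_\tau).$$
Put $\varphi=V-\chi w_\tau$, and define $\mathcal F$ by $\partial_b\mathcal E(0,V)\beta=\int_\Gamma\mathcal F\beta\,dy$.

We write $\mathcal O(\cdot)$ for a bound that persists after any fixed number of $y$-derivatives and at most one $p$-derivative.

**Proposition 3.** *For each $n$ one can choose $h$ and $\tau$, of class $C^1$ in $p$, such that*
$$h,\ \mathsf H=\mathcal O(1/p),\qquad\tau=\mathcal O(1),\qquad|\partial_p\tau|\le C/p,\qquad\varphi|_\Gamma,\ \mathcal F=\mathcal O(p^{-n}).$$
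*Moreover:*

- *$\varphi=\mathcal O(1)$ in $W^{2,3/2}_x\subset W_x^{1,6}\subset C_x^{1/2}$;*
- *$V,\Theta,\Theta',\Theta''=\mathcal O(1)$ in $W^{1,3/2}_x\subset L^6_x$;*
- *for $j=0,1$,*

$$\int(XV)^2dx=2\pi p+\mathcal O(1),\qquad\tfrac12\int|\nabla_xV|^2dx=2\pi p+\mathcal O(1),\tag{8}$$
$$f^{(j)}(V)-f^{(j)}(w_\tau)=\mathcal O\big((p^{-n}+r^{1/2})\,\Omega\big)\quad\text{in }T.\tag{9}$$

*Proof.* Call a $p$-dependent map of $(h,\tau)$ *controlled* if the following holds. For every $m$ there is $m'$ such that the map and its $p$-derivative are bounded in $C^2$, uniformly for large $p$, as maps from bounded subsets of $C^{m'}(\Gamma)^2$, with $h$ small, to $C^m(\Gamma;\cdot)$.

For $u(y,x)$ radial in $x$, let $\mathcal K_hu$ be the Neumann solution of
$$(-\Delta_g+1)\mathcal K_hu=(\Delta_g-1)(\chi u)-\chi\Delta_xu.$$
Then $\varphi=\mathcal K_hw_\tau$. If $u$ depends only on $y$, then $\mathcal K_hu=-\chi u$.

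The right side is a combination, with smooth coefficients, of $x_i\nabla_x^2u$, $\nabla_x\nabla_y^{\le1}u$ and $\nabla_y^{\le2}u$. Put
$$|u|_*=\|u\|_{W_x^{1,3/2}}+\|r\nabla_x^2u\|_{L_x^{3/2}}.$$
Apply the $W^{2,3/2}(M)$ estimate, commute with the fields $Y$, and use Sobolev embedding in $y$. This shows that
$$\mathcal K_h:C^{m'}(\Gamma;|\cdot|_*)\to C^m(\Gamma;W^{2,3/2}_x)$$
is bounded and depends smoothly on $h$, for suitable $m'$.

By Lemma 1, $|w_0|_*\le C$ and $|\partial_pw_0|_*\le C/p$. The same lemma shows that $\omega(\tau)=p(w_\tau-w_0-4\tau)$ is controlled in $|\cdot|_*$. Hence
$$\varphi=\mathcal K_hw_0-4\chi\tau+p^{-1}\mathcal K_h\omega(\tau)\tag{10}$$
is controlled in $W_x^{2,3/2}$, and $V,\Theta,\Theta',\Theta''$ are controlled in $W_x^{1,3/2}$.

Both integrals in (8) equal $\frac\pi2\int_\delta^R16\,dr/r=2\pi p+O(1)$ up to controlled terms. This follows from Lemma 1(a,b), the bound $\int\sigma(\delta+r)^{-2}dx\le C$, and $\nabla\varphi\in L^6_x$.

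By (6),
$$\mathcal F=\int\big(\tfrac12A'[\nabla V]^2+\tfrac12\rho'V^2-\kappa'F(V)\big)dx-\operatorname{div}_\Gamma\int\Theta\,XV\,dx.$$
So (7), (8) and Lemma 1(c) give
$$\mathcal F=2\pi p\big(\mathsf H(h)+p^{-1}\mathcal R(h,\tau)\big),\qquad\mathcal R\text{ controlled}.\tag{11}$$

Start from $h_0=0$ and $\tau_0=\frac14\mathcal K_0w_0|_\Gamma$, and iterate:
$$h_{j+1}=h_j+J^{-1}\big(\mathsf H(h_j)+p^{-1}\mathcal R(h_j,\tau_j)\big),$$
$$\tau_{j+1}=\tfrac14\mathcal K_{h_{j+1}}\big(w_0+p^{-1}\omega(\tau_j)\big)\big|_\Gamma.$$
The map $h\mapsto h+J^{-1}\mathsf H(h)$ vanishes to second order at $0$. By induction, $h_{j+1}-h_j$ and $\tau_{j+1}-\tau_j$ are $\mathcal O(p^{-j-1})$. We take only finitely many steps, so the loss of derivatives is harmless.

Take $(h,\tau)=(h_{n+1},\tau_{n+1})$. Then (10) and (11) give the bounds on $\varphi|_\Gamma$ and $\mathcal F$. The bound on $\partial_p\tau$ follows from $|\partial_pw_0|_*\le C/p$. Finally $V-w_\tau=\mathcal O(p^{-n}+r^{1/2})$, and (9) follows from Lemma 1(b,c). ∎

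## 4. Function spaces

Let
$$\mathbb H=\{\xi=(b,\psi)\in H^1(\Gamma)\times H^1(M):\ \ell\psi(y,\cdot)=0\text{ for a.e. }y\},$$
with the inner product given by $g_\circ$. This space does not depend on $p\in[p_0,p_0+1]$.

The flows of the fields $Y$ act on $\mathbb H$ and, by duality, on $\mathbb H^*$. Let $\mathbb H_s$ and $\mathbb H_s^*$ consist of the elements whose $Y$-derivatives of order at most $s$ lie in $\mathbb H$ and $\mathbb H^*$, respectively. Write $\|\cdot\|_{(s)}$ for the norm of $\mathbb H_s$. It controls

- $b$ in $H^{s+1}(\Gamma)$,
- $\psi$ in $H^s(\Gamma;H^1_x)$, and
- $\nabla_y\psi$ in $H^s(\Gamma;L^2_x)$.

Define $\mathcal G(\xi)=d\mathcal E(b,V+\psi)|_{\mathbb H}$ and $\mathcal L=d\mathcal G(0)$.

**Lemma 4.** *Let $s\ge N+2$ and $i\in\{0,1\}$. On the ball $\|\xi\|_{(s)}\le1/p$, the maps*
$$\xi\mapsto\partial_p^i\mathcal G(\xi)\in\mathbb H_s^*,\qquad\xi\mapsto\partial_p^i\,d\mathcal G(\xi)\in B(\mathbb H,\mathbb H^*)$$
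*have $C^2$ norm at most $p^{C_s}$. Moreover $\|\partial_p^i\mathcal G(0)\|_{\mathbb H_s^*}\le p^{1-n}$.*

*Proof.* Apart from the term containing $F$, the integrand in (6) is quadratic in $(v,\nabla v)$, polynomial in $\nabla b$ and smooth in $b$. Also $V=\mathcal O(p)$ in $H^1_x$. Outside $T$, $V$ is bounded together with its derivatives, by elliptic regularity.

For the term containing $F$, fix $y$ and put $t=(V+\psi)_+/p$. If $q=p+O(1)$, then Lemma 1 and Trudinger's inequality give
$$\|t\|_{L_x^q}\le(C\delta^2)^{1/q}+C/p\le(C\delta^2)^{1/q}(1+C'/p).$$
Thus $\|t\|_{L_x^q}^q\le C\delta^2$. By (3) and Hölder's inequality, for each fixed $j$,
$$\int|\partial_p^iF^{(j)}(V+\psi)\,\psi_1\cdots\psi_j|\,dx\le C\prod_l\|\psi_l\|_{L_x^p}\le Cp^{j/2}\prod_l\|\psi_l\|_{H_x^1}.$$
The first assertion now follows from the product and chain rules in vector-valued $H^s(\Gamma)$, since $s>\frac12\dim\Gamma$.

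For the second assertion, apply Proposition 3 and (4) to
$$\mathcal G(0)(\beta,\eta)=\int_\Gamma\mathcal F\beta+\int_T\kappa\big(f(w_\tau)-f(V)\big)\eta.\qquad∎$$

## 5. The penalized linear operator

We apply $P$ for each $y$, with $\tau=\tau(y)$, and write $P\xi=P\psi$. Put
$$\mathcal L^\sharp=\mathcal L+2P^*P.$$

**Proposition 5.** *The operator $\mathcal L^\sharp:\mathbb H\to\mathbb H^*$ is invertible, and its inverse has norm at most $Cp$. For each $s$, the inverse maps $\mathbb H_s^*$ to $\mathbb H_s$ with norm at most $p^{C_s}$.*

*Proof.* Write $\|\cdot\|$ for $L^2$ norms on $\Gamma$ or $M$, and $\|\cdot\|_q$ for the norm of $L^2(\Gamma;L^q_x)$. Let $S=\nabla\psi+XV\,\nabla b$, so that $S_x=\nabla_x\psi$. Differentiating (6) twice gives
$$\langle\mathcal L\xi,\xi\rangle=\int_{M\setminus T}(|\nabla\psi|^2+\psi^2)+\int_T\Big(A[S]^2+(\rho-\kappa f'(V))\psi^2+I_1+I_2+I_3\Big),\tag{12}$$
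where
$$\begin{aligned}I_1&=2(\Theta\cdot\nabla b)\,X\psi,\\ I_2&=2b\big(A'[\nabla V,S]+(\rho'V-\kappa'f(V))\psi\big),\\ I_3&=b^2\big(\tfrac12A''[\nabla V]^2+\tfrac12\rho''V^2-\kappa''F(V)\big).\end{aligned}$$
Define
$$[\xi]^2=\int_T\big(\varpi|\nabla_x\psi|^2+|S_y|^2\big)+\int_{M\setminus T}|\nabla\psi|^2+\|\psi\|^2.$$

*Step 1: what $[\xi]$ controls.* We have $\ell(\partial_1w_\tau)\le-c/\delta$ and $|\ell(\partial_1\varphi)|\le C\delta^{-1/3}$. Hence
$$|\ell(XV)|\ge c/\delta.\tag{13}$$
The constraint gives $\ell S_y=\ell(XV)\nabla b$, and $\|\zeta\|_{L^2_x}\le C/\delta$. Together with the Hölder and Sobolev inequalities in $x$, and (8), this yields
$$\|\nabla b\|+\|\nabla_x\psi\|_{3/2}+\|\psi\|_6+p^{-1/2}\|\psi\|_{H^1(M)}\le C[\xi].\tag{14}$$

*Step 2: a Gårding inequality.* Let $\theta(r)$ be a cutoff equal to $1$ for $r\le r_0$ and to $0$ for $r\ge2r_0$, with $r_0$ small. Pointwise,
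$$A[S]^2\ge\theta^2(1-Cr)|\nabla_x\psi|^2+c(1-\theta^2)|\nabla_x\psi|^2+c|S_y|^2.$$
By (9), (4) and (14), we may replace $\kappa f'(V)$ by $\theta^2f'(w_\tau)$ at a cost $o(1)[\xi]^2$.

Use the identity
$$\int\theta^2|\nabla_x\psi|^2=\int|\nabla_x(\theta\psi)|^2+\int(\theta\Delta\theta)\psi^2,$$
and apply Lemma 2 to $\theta\psi$ for each $y$. Fix $r_0$ so small that the term $Cr$ is absorbed by the weight $c\varpi$ in that lemma. Then the terms of $\langle\mathcal L^\sharp\xi,\xi\rangle$ other than $I_1,I_2,I_3$ sum to at least $c[\xi]^2-C\|\psi\|^2$.

Integrating by parts in $x_1$ and using $\Theta\in W^{1,3/2}_x$, we get
$$\Big|\int_TI_1\Big|\le C\|\nabla b\|\,\|\psi\|_3\le C[\xi]^{3/2}\|\psi\|^{1/2}.$$
Since $\mathsf H=O(1/p)$, the estimates (7), (8), (4) and (14) give
$$\Big|\int_TI_2\Big|\le C\|b\|\,[\xi],\qquad\int I_3\,dx=\big(2\pi p\,\mathsf q+O(1)\big)b^2.$$
Therefore
$$\langle\mathcal L^\sharp\xi,\xi\rangle\ge c[\xi]^2-C\big(\|\psi\|^2+p\|b\|^2\big).\tag{15}$$

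*Step 3: compactness.* Suppose that the estimate $\|\xi\|_{(0)}\le Cp\|\mathcal L^\sharp\xi\|_{\mathbb H^*}$ fails for every $C$, along a sequence $p\to\infty$. Normalize so that $[\xi]^2+p\|b\|^2=1$. Then $\|\xi\|_{(0)}\le C\sqrt p$ and $\sqrt p\,\|\mathcal L^\sharp\xi\|_{\mathbb H^*}\to0$. By (15),
$$\|\psi\|^2+p\|b\|^2\ge c.\tag{16}$$

Put $\mathsf m=\int\psi\,XV\,dx$. It is bounded in $L^2(\Gamma)$. By (8) and (14),
$$\int XV\,S_y\,dx=\nabla(2\pi p\,b+\mathsf m)+O_{L^2(\Gamma)}(1).\tag{17}$$
The left side is $O(\sqrt p)$ in $L^2(\Gamma)$. So $2\pi\sqrt p\,b+\mathsf m/\sqrt p$ is bounded in $H^1(\Gamma)$. Along a subsequence, $\sqrt p\,b\to b_\infty$ in $L^2(\Gamma)$.

The functions $\psi$ are bounded in $H^1_{\rm loc}(M\setminus\Gamma)$ and in $\|\cdot\|_6$. So we may assume $\psi\to\psi_\infty$ in $L^2(M)$. Since $b\to0$, integration by parts in $y$ shows that $XV\nabla b\to0$ in distributions. Also $\int_{T\cap\{r\ge\sqrt\delta\}}|S|^2\le C$. Hence $\psi_\infty\in H^1(M)$.

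*Step 4: the limit equations.* Test $\mathcal L^\sharp\xi$ against $(0,\eta)$, where $\eta$ is smooth and vanishes near $\Gamma$. All terms containing $b$ tend to zero, after integration by parts in $y$. So do the terms containing $f'$ or $P$. We obtain
$$\int_M\nabla\psi_\infty\cdot\nabla\eta+\psi_\infty\eta=0.$$
Such $\eta$ are dense in $H^1(M)$, because $\Gamma$ has codimension two. Thus $\psi_\infty=0$.

Now test against $(\beta,0)$, with $\beta$ smooth. By the estimates in Step 2 and by (7), the polarizations of $I_1$ and $I_2$ are $O(1)$. The function $rXV$ is bounded in $L^6_x$, so (17) gives
$$\int_TA[S,\nabla\beta]\,XV=-2\pi p\int_\Gamma b\,\Delta\beta+O(1).$$
Adding the contribution of $I_3$, we find
$$2\pi p\int_\Gamma b\,(-\Delta\beta+\mathsf q\beta)=O(1).$$
Dividing by $\sqrt p$ gives $Jb_\infty=0$, so $b_\infty=0$ by nondegeneracy. This contradicts (16).

The operator $\mathcal L^\sharp$ is symmetric and satisfies the estimate of Step 3, so it is invertible.

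*Step 5: tangential regularity.* The iterated commutators of $B=\mathcal L^\sharp$ with the fields $Y$ are forms of the same type, with differentiated coefficients. By Proposition 3 and (4), their norms on $\mathbb H\times\mathbb H$ are at most $p^{C_s}$. Now iterate the identity
$$YB^{-1}=B^{-1}Y-B^{-1}[Y,B]B^{-1},$$
which is justified by difference quotients along the flow of $Y$. ∎

## 6. The modified equation

For a function $a$ on $\Gamma$, put
$$\iota a=(0,aZ),\qquad\mathcal Ta=-\operatorname{div}_\Gamma(\varepsilon^2\nabla a)-\lambda a,\qquad|a|_m=\|a\|_{H^m}+\delta\|a\|_{H^{m+1}}.$$
Then $\ell Z=0$ and $P\iota=\mathrm{Id}$. By scaling and (4),
$$\|\iota a\|_{(m)}\le C|a|_m,\qquad|P\xi|_m\le C\sqrt p\,\|\xi\|_{(m)},\qquad\|P^*a\|_{\mathbb H_m^*}\le C\sqrt p\,\|a\|_{H^m}.$$

**Lemma 6.** *For each fixed $m\ge0$,*
$$\|\mathcal L\iota a-P^*\mathcal Ta\|_{\mathbb H_m^*}\le p^{2-n}|a|_m.$$

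*Proof.* Polarize (12) at $\iota a$ and $\xi=(b,\psi)$. We have
$$\|r\nabla(aZ)\|_2+\|aZ\|_2+\|a\nabla_yZ\|_2\le C\delta|a|_0,\qquad\|\nabla(aZ)\|_{6/5}\le C\delta^{2/3}|a|_0.$$
Also $\Theta$, $\Theta'$ and $\nabla\varphi$ are bounded in $L^6_x$. So we may freeze the coefficients at $x=0$ and discard the terms containing these three quantities. By (9) and (4), we may replace $V$ by $w_\tau$ in $f$ and $f'$.

Up to an error $Cp^{1-n}|a|_0\|\xi\|_{(0)}$, what remains is
$$\begin{aligned}&\int_Ta\big(\nabla_xZ\cdot\nabla_x\psi-f'(w_\tau)Z\psi\big)+\int_TZ\,\nabla a\cdot\big(\nabla_y\psi+\partial_1w_\tau\nabla b\big)\\&\qquad+\int_Tab\,\mathsf H\big(\nabla_xw_\tau\cdot\nabla_xZ-f(w_\tau)Z\big).\end{aligned}$$
The first integral is $-\lambda\int_\Gamma aP\psi$, up to cutoff errors. The third is zero by the equation for $w_\tau$. In the second, $\int Z\partial_1w_\tau\,dx=0$ by parity, and
$$\int Z\nabla_y\psi\,dx=\varepsilon^2\nabla P\psi+O\big(\delta^2\sqrt p\,\|\psi\|_{H^1_x}\big),$$
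again up to cutoff errors.

This proves the case $m=0$. The coefficients of all the error terms keep their bounds under $y$-differentiation, which gives the general case. ∎

Let $\Pi$ be the spectral projection of $-\Delta_\Gamma$, for the metric $g_\circ$, onto the interval $[0,1/\delta_0]$. We solve the modified equation
$$\mathcal G(\xi)+2P^*(1-\Pi)P\xi=0.\tag{18}$$
Its linearization at $0$ is $\widetilde{\mathcal L}=\mathcal L^\sharp-2P^*\Pi P$.

On the range of $\Pi$ we have $\mathcal T=-\lambda+O(\delta)$ in every $H^m$. So Lemma 6 gives
$$\widetilde{\mathcal L}=\mathcal L^\sharp\Big(1-\frac2{2-\lambda}\,\iota\Pi P\Big)+O(p^{3-n})\qquad\text{as maps }\mathbb H_m\to\mathbb H_m^*.$$
Since $\iota\Pi P$ is a projection, the bracket has inverse $1-\frac2\lambda\iota\Pi P$. By Proposition 5, if $n$ is large in terms of $s$, then $\widetilde{\mathcal L}$ is invertible for $m=0$ and $m=s$. The inverse has norm at most $p^{C_s}$.

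Lemma 4 and the contraction principle now give a solution $\xi_p=(b_p,\psi_p)$ of (18). It is $C^1$ in $p$ by the implicit function theorem. Differentiating (18) in $p$ and using the bound on $\partial_p\mathcal G(0)$, we obtain
$$\|\xi_p\|_{(s)}+\|\partial_p\xi_p\|_{(s)}\le p^{C_s-n}.\tag{19}$$

## 7. A spectral gap for most exponents

Let $\mathcal M_p=d\mathcal G(\xi_p)$ be the unmodified Hessian. We regard it as a bounded self-adjoint operator on $\mathbb H$. By Lemma 4 and (19),
$$\|\mathcal M_p-\mathcal L\|+\|\partial_p\mathcal M_p-\partial_p\mathcal L\|\le p^{C_s-n}.\tag{20}$$

**Proposition 7.** *For $p\in[p_0,p_0+1]$ outside a set of measure at most $C\delta_0^{K-2N}$, we have $\|\mathcal M_p^{-1}\|\le\delta_0^{-K}$.*

*Proof.* We first show that
$$\|\xi\|_{(0)}=1,\quad\|\mathcal M_p\xi\|_{(0)}\le\delta_0\quad\Longrightarrow\quad\langle\partial_p\mathcal M_p\,\xi,\xi\rangle\le-c.\tag{21}$$

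Solve $(\mathcal T+2)a=2P\xi$. This equation is coercive, so $|a|_0\le C\sqrt p$. By Lemma 6 and (20), $\mathcal L^\sharp(\xi-\iota a)=O(p^{C_s-n})$. Proposition 5 then gives
$$\xi=\iota a+O(p^{C_s-n}).$$
It follows that $|a|_0\ge c$. Lemma 6 also gives $\int_\Gamma\varepsilon^2|\nabla a|^2-\lambda a^2=o(1)$. Together these imply $\|a\|_{L^2}\ge c$.

Since $\|\partial_p\mathcal L\|\le p^{C_s}$, it suffices to evaluate $\partial_p\mathcal L$ at $\iota a$. On pairs $(0,\psi)$, the form $\mathcal L$ is
$$\int_M\big(|\nabla\psi|^2_g+(1-\chi f'(V))\psi^2\big)\,dv_g.$$
The derivative of the metric is $O(1/p)$. We also have $\partial_p\log\varepsilon=-\frac14+O(1/p)$. So (9) and Lemma 1 give
$$\partial_p[f'(V)]=\tfrac14\varepsilon^{-2}(2W_p+DW_p)(x/\varepsilon)+O\big((p^{-1}+r^{1/2})\Omega\big).$$
By (5),
$$\langle\partial_p\mathcal L\,\iota a,\iota a\rangle=-\big(\tfrac\lambda2+o(1)\big)\|a\|_{L^2}^2+o(1).$$
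This proves (21).

Next we count the small eigenvalues. Since $\|P\psi\|_{L^2}\le C\delta^{-1}\|\psi\|_{L^2}$, the estimates (14), (15) and (20) give
$$\langle\mathcal M_p\xi,\xi\rangle\ge cp^{-1}\|\xi\|_{(0)}^2-C\delta^{-2}\big(\|b\|_{L^2}^2+\|\psi\|_{L^2}^2\big).$$
Require $b$ and $\psi$ to be orthogonal to the Laplace eigenfunctions of $\Gamma$ and the Neumann eigenfunctions of $M$ with eigenvalue at most $\delta_0^{-4}$. By Weyl's law these are at most $C\delta_0^{-2N}$ conditions. Under them, $\mathcal M_p\ge c/(2p)$.

So the spectrum below $c/(2p)$ consists of at most $C\delta_0^{-2N}$ eigenvalues. They are given by the min-max values $\nu_j(p)$, which are Lipschitz in $p$.

Suppose that $|\nu_j(p)|\le\delta_0$ and that $\nu_j$ is differentiable at $p$. Take unit eigenvectors $\xi'$ for $\nu_j(p')$. As $p'\to p$, a subsequence converges to a unit eigenvector $\xi$ for $\nu_j(p)$, and
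$$(\nu_j(p')-\nu_j(p))\langle\xi',\xi\rangle=\langle(\mathcal M_{p'}-\mathcal M_p)\xi',\xi\rangle.$$
Hence $\nu_j'(p)\le-c$ by (21).

The truncation of $\nu_j$ to $[-\delta_0^K,\delta_0^K]$ is therefore nonincreasing, and
$$|\{p:|\nu_j(p)|<\delta_0^K\}|\le2\delta_0^K/c.$$
Summing over $j$ finishes the proof. ∎

## 8. Proof of the Theorem

Take $K\ge2N+4\Lambda+4$. Let $\mathcal B$ be the union, over large $p_0$, of the exceptional sets in Proposition 7. It satisfies the stated measure bound. Fix a large $p\notin\mathcal B$.

In this section the exponents $C_N$ depend **only on $N$**. Constants and powers of $p$ that depend on $s$ or $n$ are absorbed into one factor $\delta^{-1}$.

Put $v=V+\psi_p$ and $\bar E=\mathcal E(b_p,\cdot)$. Then $\bar E$ is the functional $E$ for the metric $\bar g=(\Phi_{b_p})_*g$ and the cutoff $\bar\chi=\chi\circ\Phi_{b_p}^{-1}$. These are uniformly bounded in $C^3$.

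Put $\alpha=(1-\Pi)P\psi_p$. By (19) and the definition of $\Pi$,
$$\|\alpha\|_{C^1}\le C\|\alpha\|_{H^N}\le\delta^{s/2-C_N}.\tag{22}$$

*Step 1: regularity.* Any $\eta\in H^1(M)$ differs from an element of $\ker\ell$ by $(\ell\eta)\zeta/\ell\zeta$, and $P\zeta=0$. So the $\psi$-component of (18) says that
$$\bar E'(v)\eta=\int_\Gamma(\mu\,\ell\eta-2\alpha\,P\eta)\qquad\text{for all }\eta\in H^1(M),\tag{23}$$
where $\mu$ is defined by $\int_\Gamma\mu\beta=\bar E'(v)[\beta\zeta]/\ell\zeta$. The estimates in the proof of Lemma 4 give $\|\mu\|_{H^{s-1}}\le\delta^{-C_N}$. Thus $v$ is a weak Neumann solution of
$$-\Delta_{\bar g}v+v=\bar\chi f(v)+\mathfrak e,\qquad\|\mathfrak e\|_{C^1}\le\delta^{-C_N},$$
where $\mathfrak e$ represents the right side of (23) and is supported in $\{r\le2R\}$.

By Trudinger's inequality, $\|v\|_{L^{2Np}_x}\le p+C$ for each $y$. So $\|\bar\chi f(v)\|_{L^{2N}}\le C\delta^{-2}$. Elliptic estimates bound both $v$ and $V$ in $C^1$ by $\delta^{-C_N}$.

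Average $\psi_p$ in $x$ over discs of radius $t=\delta^{C_N+1}$, intersected with the half-disc. This gives
$$\sup_T|\psi_p|\le Ct^{-2/p}\sup_y\|\psi_p\|_{L^p_x}+C\delta=o(1),$$
because $t^{-2/p}$ is bounded. Outside $T$, $\psi_p$ solves the homogeneous equation, so the maximum principle gives the same bound there.

Hence $v=V+o(1)$ uniformly. In particular $v\le p+C$, and Schauder estimates give $\|v\|_{C^2}\le\delta^{-C_N}$.

*Step 2: the residual is exponentially small.* We have
$$\mathcal E(b_p+\beta,v)=\bar E(v\circ\Phi_\beta).\tag{24}$$
So the $b$-component of (18) says that $\bar E'(v)[\beta Xv]=0$ for all $\beta$. By (23),
$$\mu\,\ell(Xv)=2\alpha\,P(Xv).$$
By (13) and (19), $|\ell(Xv)|\ge c/\delta$. Then (22) gives $\|\mu\|_\infty+\|\mathfrak e\|_\infty\le\delta^{s/2-C_N}$.

Where $\bar\chi\ne1$, the function $v$ is bounded. There $f(v)$ and $f'(v)$ are smaller than any power of $\delta$. Therefore
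$$\|-\Delta_{\bar g}v+v-f(v)\|_\infty\le\delta^{s/2-C_N}.\tag{25}$$

*Step 3: the true linearization.* Let $L=-\Delta_{\bar g}+1-f'(v)$, with the Neumann condition. Differentiating (24) twice gives
$$\langle\mathcal M_p(\beta,\eta),(\beta,\eta)\rangle=\bar E''(v)[\eta+\beta Xv]^2+\int_M\mathfrak e\,(2\beta X\eta+\beta^2X^2v)\,dv_{\bar g}.$$
For smooth data this is the chain rule. It extends to $v\in C^2$ and $(\beta,\eta)\in\mathbb H$ by approximation.

The map $\Xi(\beta,\eta)=\eta+\beta Xv$ is an isomorphism from $\mathbb H$ onto $H^1(M)$. Indeed, one recovers $\beta$ from $\phi=\Xi(\beta,\eta)$ as $\ell\phi/\ell(Xv)$. Its norm is at most $\delta^{-C_N}$, and
$$\Xi^*L\,\Xi=\mathcal M_p+O(\delta^{s/2-C_N}).$$
If $s$ is large in terms of $K$ and $N$, Proposition 7 gives $\|L^{-1}\|_{(H^1)^*\to H^1}\le\delta^{-K-C_N}$. Since $|f'(v)|\le C\delta^{-2}$, at most $N$ steps of elliptic bootstrapping yield
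$$\|L^{-1}\|_{C^0\to C^0}\le\delta^{-K-C_N}.\tag{26}$$

*Step 4: the exact solution.* On $(-\infty,p+C]$ we have $|f''|\le C\delta^{-2}$. Take $s$ large in terms of $K$ and $N$. By (25) and (26), the map
$$\phi\mapsto L^{-1}\big(\Delta_{\bar g}v-v+f(v+\phi)-f'(v)\phi\big)$$
is a contraction of the ball $\|\phi\|_\infty\le\delta^{s/4}$.

Its fixed point gives a solution $\bar V=v+\phi$ of (2) for the metric $\bar g$, with $\bar V=V+o(1)$ uniformly. Hence
$$u_p=\frac{c_p}p\,\bar V\circ\Phi_{b_p}\circ\Psi_h^{-1}$$
solves (1). It is smooth by elliptic regularity.

*Step 5: asymptotics.* The diffeomorphism $\Psi_h\circ\Phi_{b_p}^{-1}$ is $O(1/p)$-close to the identity in $C^2$. Let $\Gamma_p$ be the image of $\Gamma$ under it. Assertion 3 follows from Lemma 1(a) and the boundedness of $\varphi$. Since $c_p\to\sqrt e$, it gives $\max u_p\to\sqrt e$.

For $r\le\sqrt\delta$ we have $\bar V=w_\tau+o(1)$. Hence
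$$\varepsilon^2f(\bar V)(y,\varepsilon z)\to W_\infty(z),\qquad\bar V(y,\varepsilon z)/p\to1.$$
Also $f(\bar V)\le C\Omega$ in $T$, $f(\bar V)\to0$ uniformly outside $T$, and $\int_{\mathbb R^2_+}W_\infty=4\pi$. By dominated convergence, both $f(\bar V)$ and $f(\bar V)\bar V/p$ converge as measures to $4\pi\mathcal H^{N-2}|_\Gamma$.

Up to the diffeomorphism, $pu_p^{p+1}=c_p^2f(\bar V)\bar V/p$. This proves assertion 1. Green's formula then gives assertion 2.

*The symmetric case.* If a group acts as in the last sentence of the Theorem, all the constructions above are equivariant. For invariant $\xi$, the function $P\xi$ is locally constant, so $(1-\Pi)P\xi=0$. On invariant elements, therefore, $\mathcal M_p=\widetilde{\mathcal L}+O(p^{C_s-n})$. This operator has an inverse of norm at most $p^{C_s}$ for every large $p$. Steps 1–5, carried out among invariant functions, then need no exceptional set. ∎
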